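\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defin}{Definition}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\def\zA{{\mathbb A}}
\def\zB{{\mathbb B}}
\def\zC{{\mathbb C}}
\def\zG{{\mathbb G}}
\def\zH{{\mathbb H}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\ba{{\bf a}}
\def\CSP{{\rm CSP}}
\def\Sg#1{{\sf Sg}(#1)}
\def\pr{{\rm pr}}
\let\sse=\subseteq
\let\tm=\times

\begin{document}

\title{Algebras without affine edges:\\ a short proof of bounded width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bounded Width Theorem describes the Constraint Satisfaction Problems
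(CSPs) that are solved by checking local consistency. In its sharp form it says
that every $(2,3)$-minimal instance over finite idempotent algebras without
unary and affine edges has a solution. The known proofs depend on a structure
theory of finite algebras: connectivity and rectangularity of coloured graphs,
the Absorption Theorem, or strong subalgebras. In this paper we give a short
proof that needs none of these, and proves every result it uses. The domains
of an instance are reduced by a single construction, in which a cover of one
domain by subalgebras is propagated through the instance. Consistency
survives the reduction because of an elementary property of semigroups of
binary relations, known from the theory of nonnegative matrices.
\end{abstract}

\section{Introduction}\label{sec:introduction}

In the Constraint Satisfaction Problem (CSP) one has to assign values to
variables so that a given list of constraints is satisfied. A natural way to
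attack an instance is to inspect a few variables at a time, and to discard the
partial assignments that cannot be extended. Problems for which this always
detects unsatisfiability are said to have \emph{bounded width}. Feder and Vardi
\cite{FV98} showed that systems of linear equations do not have this property.
Larose and Z\'adori \cite{LZ07} turned this obstruction into a necessary
condition on the algebra of polymorphisms, and conjectured that the condition
is also sufficient. The conjecture was confirmed by Barto and Kozik
\cite{BK09,BK14} and by Bulatov \cite{Bul09}. Moreover, the consistency
level $(2,3)$ is always enough \cite{Bul09,Bar16}.

Bulatov \cite{Bul20} states the result in terms of edges of algebras, and gives
another proof of it. That theorem is the subject of the present paper. The
definitions can be found in Section~\ref{sec:preliminaries}.

\begin{theorem}\label{the:main}
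Let $\cK$ be a class of similar finite idempotent algebras that have no edges
of the unary or affine type. Then every $(2,3)$-minimal instance of
$\CSP(\cK)$ has a solution. In particular, $\CSP(\cK)$ has bounded width.
\end{theorem}

There are three main approaches to Theorem~\ref{the:main}. All of them shrink
the domains of an instance step by step, and the difficulty is to show that
enough consistency remains after a step. The proof in \cite{Bul20} relies on
thin edges, maximal components, rectangularity and quasi-2-decomposability,
which are developed in two companion papers \cite{Bul24a,Bul24b}. The proof of
Barto and Kozik \cite{BK14}, extended to all arities in \cite{Bar16}, has two
different reductions. One restricts the instance to absorbing subalgebras. The
other applies when there are none, and uses the Absorption Theorem \cite{BK12},
subdirect powers of a simple quotient, and pointing operations. The proof of
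Zhuk \cite{Zhu21} uses three kinds of strong subalgebras (binary absorbing,
central, and polynomially complete), a theorem on their existence, and
theorems on their intersections. Recent expositions are given by Brady
\cite{Bra22} and Bodirsky \cite{Bod26}. The proofs in
\cite{Koz21,Zhu21,Bra22,Bod26} also apply to weaker notions of consistency,
which we do not consider.

The proof given here has one reduction, and does not use any of this structure
theory. Rather than look for one subalgebra with strong properties, we work
with a whole \emph{cover} of a domain by subalgebras. We require only that every
member of the cover is \emph{attracting}: for a suitable term, whichever member
is placed in one argument, the other arguments can be filled with members so
that the value falls into the chosen one. Such covers are easy to find
(Proposition~\ref{pro:cover}). We propagate the cover through the instance and
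restrict the domains to one of its members.

To see that consistency is preserved, consider a closed walk in the instance.
After enough repetitions it defines a congruence $\theta$ of a domain. Sorting
its realizations by the members of the cover they visit, we obtain a cover of
$\theta$ by subdirect binary relations. One of these is the relation defined by
the walk in the restricted instance. The following statement therefore
completes the proof.

\begin{theorem}\label{the:power}
Let $\theta$ be a congruence of a finite idempotent algebra $\zC$ without
unary and affine edges, and let $\cQ$ be a cover of $\theta\le\zC^2$ whose
members are subdirect in $C\tm C$. If $Q\in\cQ$ is attracting, then
$Q^k=\theta$ for some $k\ge1$.
\end{theorem}

The reason is that either some product of members of $\cQ$ equals $\theta$,
or a nontrivial group acts on a quotient of $\zC$, and such a group gives rise to
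an affine edge. Since $Q$ is attracting, a product equal to $\theta$ can be
converted into a power of $Q$.

The closest earlier proof is that of \cite{BK14,Bar16}. From it we take Prague
instances as the invariant of the induction, the use of a terminal strongly
connected component in propagation, and the idea of changing the arguments of a
term one at a time. Lemma~\ref{lem:semigroup} is a form of the theorem of
Protasov and Voynov \cite{PV12} on nonnegative matrices without zero rows and
columns; combinatorial proofs of that theorem appear in \cite{AA13,BJO15}.
Lemmas~\ref{lem:closure}, \ref{lem:transitive} and~\ref{lem:group} are also
essentially known, and are credited where they occur. To the best of our
knowledge, the new ingredients are the reduction by covers,
Theorem~\ref{the:power}, and the use of the Protasov--Voynov theorem for this
problem. We include proofs of all the lemmas, so the argument assumes only basic
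notions of universal algebra.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Algebras and binary relations}

All algebras are finite, idempotent, and of one signature. The universe of
$\zA$ is $A$, and $[n]=\{1,\dots,n\}$. For a term $s$ and sets
$X_1,\dots,X_n$, we write $s(X_1,\dots,X_n)$ for the set of all values
$s(a_1,\dots,a_n)$ with $a_i\in X_i$. On tuples, terms act coordinatewise.
A nonempty subuniverse $B$ of $\zA$ is \emph{binary absorbing} if
$f(B,A)\cup f(A,B)\sse B$ for some term $f$.

For binary relations $P,Q$ and a set $X$ let
\begin{align*}
PQ&=\{(a,c)\mid (a,b)\in P,\ (b,c)\in Q\text{ for some }b\},\\
X+P&=\{b\mid (a,b)\in P\text{ for some }a\in X\}.
\end{align*}
Powers of a binary relation refer to this product. A relation
$P\sse A\tm B$ is \emph{subdirect} if it projects onto both $A$ and $B$.
Products of subdirect relations are subdirect. If $P,Q,X$ are subuniverses, then
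so are $PQ$ and $X+P$. For every term $s$ the definitions give
\begin{equation}\label{eq:product}
s(P_1Q_1,\dots,P_nQ_n)\sse s(P_1,\dots,P_n)\,s(Q_1,\dots,Q_n),
\end{equation}
and, when the relation $R$ is a subuniverse,
\begin{equation}\label{eq:image}
s(X_1+R,\dots,X_n+R)\sse s(X_1,\dots,X_n)+R.
\end{equation}
We often use that every element $e$ of a finite semigroup has an idempotent
power, that is, $e^ke^k=e^k$ for some $k\ge1$.

\subsection{Constraint Satisfaction Problem}

An instance $\cP$ of $\CSP(\cK)$ consists of a finite set $V$ of variables, an
algebra from $\cK$ assigned to each variable, and finitely many constraints
$\langle I,R\rangle$. Here $I\sse V$ is the \emph{scope}, and $R$ is a
subuniverse of the product of the algebras assigned to the variables in $I$.
A \emph{solution} is an assignment of values to the variables whose restriction
to each scope belongs to the corresponding relation. The instance is
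\emph{$(2,3)$-minimal} if its relations are nonempty and
\begin{itemize}\itemsep0pt
\item[(M1)] every set of at most three variables lies in some scope;
\item[(M2)] $\pr_JR=\pr_JR'$ for any constraints $\langle I,R\rangle$,
$\langle I',R'\rangle$ and any $J\sse I\cap I'$ with $|J|\le2$.
\end{itemize}

\begin{remark}\rm
The definition in \cite{Bul20} keeps (M1), and replaces (M2) with the existence
of a nonempty \emph{strategy} $\cF$. This is a family of partial assignments,
closed under restriction, with the following property. If $J\sse I$ and
$|J|\le2$, then each member of $\cF$ on $J$ extends to a \emph{compatible} tuple
of the constraint $\langle I,R\rangle$, that is, a tuple whose restrictions to
at most two variables are all in $\cF$. Given $\cF$, replace each relation by
the subuniverse generated by its compatible tuples. Its projection on $J$ is
then generated by the members of $\cF$ on $J$, so (M2) holds. No new solutions
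appear, and so our proof covers this definition too.
\end{remark}

\subsection{Edges}

An algebra is a \emph{set} if all its term operations are projections. It is
a \emph{module} if its term operations are exactly the operations
$\sum r_ix_i$, $\sum r_i=1$, of a module over some ring. A pair $ab$ of elements
of $\zA$ is an edge of the \emph{unary} (\emph{affine}) type if the subalgebra
$\Sg{a,b}$ generated by $a,b$ has a maximal congruence whose quotient is a set
(a module) \cite{Bul20}. The other two types, semilattice and majority, will
play no role. An algebra without unary and affine edges is called
\emph{affine free}.

The following lemma is standard; see, e.g., \cite{Zhu21,Bul20}.

\begin{lemma}\label{lem:closure}
{\rm(1)} An algebra is affine free if and only if no quotient of its subalgebra
is a set or a module with more than one element.\\
{\rm(2)} Subalgebras, quotients and finite products of affine free algebras are
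affine free.
\end{lemma}

\begin{proof}
Subalgebras and quotients of sets are sets. The same is true for modules, where
subalgebras are cosets of submodules. Suppose that $\zB\le\zA$ maps onto a set
or a module, and that $a,b\in B$ have different images. Then $\Sg{a,b}$ maps
onto a nontrivial set or module, hence onto a simple one, and $ab$ is a unary or
affine edge. The converse is clear. This proves (1), and also (2) for
subalgebras and quotients.

Let $\zA,\zA'$ be affine free, and let $\varphi$ be a homomorphism from
$\zB\le\zA\tm\zA'$ onto a set or a module. For $a\in\pr_1B$ the set
$\{b\mid(a,b)\in B\}$ is a subuniverse of $\zA'$ by idempotence. The
homomorphism $b\mapsto\varphi(a,b)$ is constant on it by (1). Hence $\varphi$
factors through $\pr_1\zB\le\zA$, and is constant by (1) again.
\end{proof}

\section{Covers of affine free algebras}\label{sec:covers}

\subsection{Attracting subalgebras}

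\begin{defin}
A \emph{cover} of an algebra $\zA$ is a finite family $(X^d)_{d\in D}$ of
nonempty subuniverses with union $A$ such that
\begin{itemize}
\item[{\rm(C)}] for every $n$-ary term $s$ and all $d_1,\dots,d_n\in D$ there is
$d\in D$ with $s(X^{d_1},\dots,X^{d_n})\sse X^d$.
\end{itemize}
A member $X^o$ is \emph{attracting} if there is a term $t(x_1,\dots,x_n)$ such
that
\begin{itemize}
\item[{\rm(A)}] for every $i\in[n]$ and $c\in D$ there are
$d_1,\dots,d_n\in D$ with $d_i=c$ and $t(X^{d_1},\dots,X^{d_n})\sse X^o$.
\end{itemize}
\end{defin}

The term in the next lemma was introduced in the proof of the Absorption
Theorem in \cite{BK12}. We construct it using projective subuniverses, as in
\cite{MMM12,Zhu21}.

\begin{lemma}\label{lem:transitive}
If an affine free algebra $\zA$ has no proper binary absorbing subuniverse,
then there is a term $t$ such that $t(A,\dots,A,\{a\},A,\dots,A)=A$ for every
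$a\in A$ and every position of $\{a\}$.
\end{lemma}

\begin{proof}
We may assume $|A|>1$. For a term $s$ let $s^i[X]=s(A,\dots,X,\dots,A)$, with
$X$ in position $i$. By idempotence $X\sse s^i[X]$. We claim that for every
nonempty $X\subsetneq A$ there is a term $s_X$ with $s_X^i[X]\ne X$ for all $i$.

Suppose not. Then every term $s$ has a position $i$ with $s^i[X]=X$; call such a
position \emph{special}. In particular, $X$ is a subuniverse. As $X$ is not
binary absorbing, every binary term operation $f$ has exactly one special
position $\iota(f)\in\{1,2\}$. If $i$ is special for $s$, then
$\iota(s(f_1,\dots,f_n))=\iota(f_i)$. Thus $\iota$ is a homomorphism from the
algebra of binary term operations, a subalgebra of $\zA^{A^2}$, onto a 2-element
set. This contradicts Lemma~\ref{lem:closure}.

Let $r*s$ be obtained by substituting copies of $s$, in disjoint sets of
variables, for the variables of $r$. Since $s(A,\dots,A)=A$, we have
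$(r*s)^{(i,j)}[X]=r^i[s^j[X]]$. Therefore the $*$-product of all the terms $s_X$
strictly enlarges every nonempty proper subset of $A$, in every position. The
$*$-product of $|A|$ copies of this term is the required $t$.
\end{proof}

\begin{prop}\label{pro:cover}
Every affine free algebra $\zA$ with $|A|>1$ has a cover in which all members
are attracting and some member differs from $A$.
\end{prop}

\begin{proof}
If $\zA$ has a proper binary absorbing subuniverse $B$, take the cover
$\{B,A\}$ and the term witnessing absorption. Otherwise take the cover by
singletons and the term from Lemma~\ref{lem:transitive}.
\end{proof}

\subsection{Groups}

The next lemma is a special case of the fact that finite abelian Taylor algebras
are affine \cite{HM88}. Deriving it from the absence of absorption is an idea of
\cite{BKS15}. For groups this can be done directly.

\begin{lemma}\label{lem:group}
Let $\zG$ be an affine free algebra whose universe is a group, such that every
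term operation is a group homomorphism $G^n\to G$. Then $|G|=1$.
\end{lemma}

\begin{proof}
The power $\zG^{G^3}$, with the pointwise group structure, has the same property.
On this power every term decomposes as
$$
s(x_1,\dots,x_n)=s_1(x_1)\cdots s_n(x_n),\qquad
s_i(x)=s(1,\dots,x,\dots,1),
$$
where the $s_i$ are group endomorphisms whose images commute with one another.
Let $\zH\le\zG^{G^3}$ be the algebra of ternary term operations of $\zG$. It is
affine free by Lemma~\ref{lem:closure}.

Suppose that $B$ is binary absorbing in $\zH$, witnessed by $f$. Iterating $f$
in its first argument, we may assume that $f(f(x,y),y)=f(x,y)$ on $H$. For
$h\in H$ and $b\in B$ put $c=f(h,b)\in B$. From $f(c,b)=f(h,b)$ we get
$f_1(c)=f_1(h)$, and so $h=f(h,h)=f(c,h)\in B$. Thus $B=H$.

Consequently, Lemma~\ref{lem:transitive} provides a term $t$ for $\zH$. With
$K_i=\prod_{j\ne i}t_j(H)$ we have $H=t_i(h)K_i$ for all $h\in H$. Hence, for
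$g,h\in H$,
$$
t_i(gh^{-1})H=t_i(gh^{-1})t_i(h)K_i=t_i(g)K_i=H.
$$
By idempotence $\prod_it_i(gh^{-1})=gh^{-1}$, so $gh^{-1}H=H$. As $H$ contains
the three projections, $xy^{-1}z$ is a term operation of $\zG$. It is then a
group homomorphism, so $G$ is abelian, and we write it additively.

Let $\Lambda$ be the set of endomorphisms $r$ of the group $G$ for which
$rx+(1-r)y$ is a term operation. It contains $0$ and $1$, and is closed under
products and under $r-r'+r''$, so it is a ring. Every term operation of $\zG$
has the form $\sum r_ix_i$ with $r_i\in\Lambda$ and $\sum r_i=1$. Conversely,
every such operation equals
$x_1+\sum_i\bigl((r_ix_i+(1-r_i)x_1)-x_1\bigr)$, which is built from binary term
operations using $x-y+z$. So $\zG$ is a module, and $|G|=1$ by
Lemma~\ref{lem:closure}.
\end{proof}

\subsection{Covers of congruences}

We start with the version of the Protasov--Voynov theorem that we need. It
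involves no algebras, and our proof uses the standard choice of an idempotent in
the minimal ideal of a finite semigroup.

\begin{lemma}[cf.\ \cite{PV12}]\label{lem:semigroup}
Let $\cM$ be a nonempty set of subdirect binary relations on a finite set $C$.
Suppose that $\cM$ is closed under products and that $\bigcup\cM$ is symmetric.
Then $\cM$ contains an equivalence relation $E$ with the following property: for
every $Q\in\cM$ there is a permutation $\pi_Q$ of $C/E$ such that
$\pi_Q(a/E)=b/E$ for all $(a,b)\in Q$.
\end{lemma}

\begin{proof}
Choose $E\in\cM$ with $EE=E$ and $|E\cM E|$ as small as possible. Let $Q\in\cM$,
and let $F=(EQE)^k$ be an idempotent power. Then $F\cM F\sse E\cM E$, and the
two sets are equal by the choice of $E$. So $E\in F\cM F$, which gives $FE=E$.
Also $FE=F$, because $F$ ends with $E$. Thus
\begin{equation}\label{eq:group}
\text{for every $Q\in\cM$ there is $k\ge1$ with $(EQE)^k=E$.}
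\end{equation}

The relation $E$ is transitive and subdirect. Take $(a,b)\in E$. Following $E$
backwards from $a$ and forwards from $b$ until an element repeats, we find
$a',b'$ such that
$$
(a',a'),\ (a',a),\ (b,b'),\ (b',b')\in E.
$$
Then $(a',b')\in E$, so by symmetry of $\bigcup\cM$ some $Q\in\cM$ contains
$(b',a')$. Both $(b',a')$ and $(a',a')$ belong to $EQE$, so $(b',a')\in E$ by
(\ref{eq:group}). By transitivity $(b,a)\in E$. Being symmetric, transitive and
subdirect, $E$ is an equivalence relation.

For $Q\in\cM$, the relation $EQE\supseteq Q$ can be viewed as a subdirect
relation on $C/E$. By (\ref{eq:group}) some power of it is the equality relation.
If a block had two successors, then by subdirectness some block would have two
successors in that power. So $EQE$ is the graph of a surjective map
$C/E\to C/E$, that is, of a permutation.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{the:power}:}
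We first show that $\theta$ is a product of members of $\cQ$. The sets of binary
relations on $C$ form a finite semigroup under elementwise multiplication. So,
for some $\ell\ge1$, the set $\cM$ of all products of $\ell$ members of $\cQ$ is
closed under products. Its members are subdirect subuniverses, its union is
$\theta^\ell=\theta$, and it satisfies (C) by (\ref{eq:product}).

Take $E\in\cM$ and the permutations $\pi_P$, $P\in\cM$, from
Lemma~\ref{lem:semigroup}. Since $E$ is a subuniverse, it is a congruence. Since
$P$ is subdirect, it determines $\pi_P$, and so
$\pi_{PP'}=\pi_{P'}\circ\pi_P$. Hence $G=\{\pi_P\mid P\in\cM\}$ is a group.

Let $s$ be a term and $P_1,\dots,P_n\in\cM$. By (C) there is $P\in\cM$
containing $s(P_1,\dots,P_n)$. Then for all $c_1,\dots,c_n\in C/E$
\begin{equation}\label{eq:action}
s(\pi_{P_1}(c_1),\dots,\pi_{P_n}(c_n))=\pi_P(s(c_1,\dots,c_n)).
\end{equation}
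Taking all $c_j$ equal, we see that $s(\pi_{P_1},\dots,\pi_{P_n})=\pi_P$, where
$s$ is applied pointwise. So $G$ is a subuniverse of $(\zC/E)^{C/E}$, and is
affine free by Lemma~\ref{lem:closure}. Taking $c_j=\rho_j(c)$ with
$\rho_j\in G$ in (\ref{eq:action}), we see that $s$ is a group homomorphism
$G^n\to G$. By Lemma~\ref{lem:group} the group $G$ is trivial. Thus every member
of $\cM$ is contained in $E$, and
$$
\theta=E=Q_1\cdots Q_\ell\qquad\text{for some }Q_1,\dots,Q_\ell\in\cQ.
$$

Now let $t(x_1,\dots,x_n)$ witness that $Q$ is attracting. For $i\in[n]$ and
$m\in[\ell]$ choose $Q_{i,m,1},\dots,Q_{i,m,n}\in\cQ$ such that
$$
Q_{i,m,i}=Q_m\qquad\text{and}\qquad t(Q_{i,m,1},\dots,Q_{i,m,n})\sse Q.
$$
For $j\in[n]$ put $T_j=\prod_{i=1}^n\bigl(Q_{i,1,j}\cdots Q_{i,\ell,j}\bigr)$.
The $j$th bracket equals $\theta$. Every other factor is a subdirect relation
$P\sse\theta$, and for these $P\theta=\theta P=\theta$. Hence $T_j=\theta$ for
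all $j$. By idempotence and (\ref{eq:product}),
$$
\theta\sse t(T_1,\dots,T_n)\sse Q^{n\ell}\sse\theta.\eqno\Box
$$

\section{Prague networks: bounded width}\label{sec:width}

\subsection{Networks}

A \emph{network} $\cN$ is a finite undirected graph without loops, with an
algebra $\zA_v$ for each node $v$, and a subdirect subuniverse
$R_{uv}\sse A_u\tm A_v$ for each edge $uv$, where $R_{vu}=R_{uv}^{-1}$. We regard
the sets $A_v$ as disjoint, and the pairs in the relations $R_{uv}$ as the
edges of a graph $\Gamma$ on their union. For a set $W$ of nodes, $\Gamma[W]$ is
the subgraph induced on $\bigcup_{v\in W}A_v$. A \emph{solution} of $\cN$ is a
choice of $a_v\in A_v$ with $(a_u,a_v)\in R_{uv}$ for every edge $uv$.

A \emph{lift} of a walk $p=v_0\dots v_m$ is a walk $a_0\dots a_m$ in $\Gamma$
with $a_i\in A_{v_i}$. The pairs $(a_0,a_m)$ of ends of lifts form the relation
$R_p=R_{v_0v_1}\cdots R_{v_{m-1}v_m}$, which is the equality relation if $m=0$.
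For a closed walk $p$, let $\theta_p$ be the equivalence relation on $A_{v_0}$ of
being connected in $\Gamma[\{v_0,\dots,v_m\}]$. Note that $R_p\sse\theta_p$, and
that $\theta_p$ does not change when $p$ is repeated several times.

\begin{defin}[after \cite{BK14,Bar16}]
A network is \emph{Prague} if, for every closed walk $p=v_0\dots v_m$, every set
$X\sse A_{v_0}$ with $X+R_p=X$ is a union of $\theta_p$-blocks.
\end{defin}

In a Prague network an idempotent power $R_p^k$ equals $\theta_p$. Indeed, the
set $X=\{a\}+R_p^k$ is nonempty, lies in the $\theta_p$-block of $a$, and
satisfies $X+R_p^k=X$. Applying the definition to $p$ repeated $k$ times shows
that $X$ is the whole block.

Let $\cP$ be a $(2,3)$-minimal instance. We form a bipartite network $\cN(\cP)$
whose nodes are the variables and the constraints of $\cP$. The algebra of a
constraint $\langle I,R\rangle$ is $R$. The algebra of a variable $v$ is
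$\pr_vR$ for any constraint on $v$, which is well defined by (M1) and (M2).
The constraint $\langle I,R\rangle$ is joined to each $v\in I$ by the relation
$\{(\ba,\ba[v])\mid\ba\in R\}$. A solution of $\cN(\cP)$, restricted to the
variables, is a solution of $\cP$.

\begin{lemma}[cf.\ \cite{Bar16}]\label{lem:prague}
The network $\cN(\cP)$ is Prague.
\end{lemma}

\begin{proof}
For variables $u,v$, possibly equal, let
$S_{uv}=\{(\ba[u],\ba[v])\mid\ba\in R\}$, where $\langle I,R\rangle$ is any
constraint with $u,v\in I$. This is well defined by (M1) and (M2). Any variables
$u,v,w$ lie in a common scope, so $S_{uw}\sse S_{uv}S_{vw}$. A walk of length two
from $u$ to $v$ has the relation $S_{uv}$. By induction, $S_{uv}\sse R_q$ for
every walk $q$ from $u$ to $v$.

Let $p=v_0\dots v_m$ be closed, and let $X_0+R_p=X_0$. We may assume $m>0$. Put
$X_i=X_{i-1}+R_{v_{i-1}v_i}$. As $X_m=X_0$, indices can be read modulo $m$.
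Suppose that $v_i,v_j$ are variables. Going around $p$ from position $i$ to
position $j$ carries $X_i$ onto $X_j$, so $X_i+S_{v_iv_j}\sse X_j$. The same
holds with $i,j$ swapped. Hence $a\in X_i\Leftrightarrow b\in X_j$ for all
$(a,b)\in S_{v_iv_j}$.

Now let $v_i$ be a constraint, and $v_j$ a variable in its scope. For
$\ba\in A_{v_i}$,
$$
\ba\in X_i\ \Longleftrightarrow\ \ba[v_{i-1}]\in X_{i-1}
\ \Longleftrightarrow\ \ba[v_j]\in X_j.
$$
Thus, for any positions $i,j$ and any edge $ab$ of $\Gamma$ with $a\in A_{v_i}$
and $b\in A_{v_j}$, we have $a\in X_i\Leftrightarrow b\in X_j$. Given a path in
$\Gamma[\{v_0,\dots,v_m\}]$ between two elements of $A_{v_0}$, assign to each of
its vertices a position of its node in $p$, using position $0$ at both ends. It
follows that one end is in $X_0$ if and only if the other is.
\end{proof}

\subsection{Propagation of a cover}

\begin{lemma}\label{lem:propagation}
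Let $\cN$ be a Prague network, $z$ a node, and $(X^d)_{d\in D}$ a cover of
$\zA_z$ with a member different from $A_z$. There are a set $W$ of nodes and, for
every node $v$, a cover $(X_v^d)_{d\in D}$ of $\zA_v$ such that
\begin{itemize}\itemsep0pt
\item[{\rm(1)}] $X^d_v=A_v$ for all $v\notin W$ and $d\in D$, while
$X^o_v\ne A_v$ for some $v\in W$ and $o\in D$;
\item[{\rm(2)}] $X^d_u+R_{uv}=X^d_v$ for every edge $uv$ with $u\in W$ and every
$d\in D$;
\item[{\rm(3)}] for every term $s$, if $s(X^{d_1},\dots,X^{d_n})\sse X^d$, then
$s(X_v^{d_1},\dots,X_v^{d_n})\sse X_v^d$ for all $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a pair $(v,(Y^d)_{d\in D})$ a \emph{state} if the $Y^d$ are subsets of
$A_v$, not all equal to $A_v$. For an edge $uv$, draw an arc from a state
$(u,(Y^d))$ to $(v,(Y^d+R_{uv}))$ whenever the latter is a state. In this finite
digraph choose a strongly connected component $\cS$ that is reachable from
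$(z,(X^d))$ and has no outgoing arcs. Let $W$ be the set of nodes occurring
in~$\cS$.

Take a closed walk in $\cS$ through all its states, starting at $(u,(Y^d))$; it
has length $0$ if $|\cS|=1$. Its nodes form a closed walk $p$ of $\cN$ with node
set $W$, and $Y^d+R_p=Y^d$ for all $d$. Since $\cN$ is Prague,
$Y^d=U^d\cap A_u$, where $U^d$ is a union of connected components of
$\Gamma[W]$. By subdirectness,
$$
(U^d\cap A_v)+R_{vv'}=U^d\cap A_{v'}\qquad
\text{for every edge $vv'$ with $v,v'\in W$.}
$$
Therefore the states of $\cS$ are exactly the pairs $(v,(U^d\cap A_v))$, $v\in W$.

Put $X^d_v=U^d\cap A_v$ for $v\in W$, and $X^d_v=A_v$ otherwise. Then (1) holds.
For $v\in W$, (2) is the displayed equality, and for $v\notin W$ it holds because
no arc leaves $\cS$. Finally, for $v\in W$ reachability gives a walk $q$ from $z$
to $v$ such that $X^d_v=X^d+R_q$ for all $d$. So the $X^d_v$ are nonempty
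subuniverses with union $A_v$, and (3) follows from (\ref{eq:image}). For
$v\notin W$ these claims are trivial. Condition (C) follows from (3).
\end{proof}

\subsection{Proof of Theorem~\ref{the:main}}

By Lemmas~\ref{lem:closure} and~\ref{lem:prague}, it suffices to prove that every
Prague network $\cN$ of affine free algebras has a solution. We use induction on
$\sum_v|A_v|$. If all $A_v$ are singletons, their elements form a solution by
subdirectness.

Otherwise choose $z$ with $|A_z|>1$, and a cover $(X^d)_{d\in D}$ of $\zA_z$ as
in Proposition~\ref{pro:cover}. Take $W$, the sets $X^d_v$, and $o\in D$ from
Lemma~\ref{lem:propagation}. Define $\cN'$ on the same graph by
$$
A'_v=X^o_v,\qquad R'_{uv}=R_{uv}\cap(A'_u\tm A'_v).
$$
Its algebras are affine free, one of them is smaller than in $\cN$, and its
solutions are solutions of $\cN$. The next lemma therefore completes the
induction.

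\begin{lemma}\label{lem:reduction}
$\cN'$ is a Prague network.
\end{lemma}

\begin{proof}
We first observe the following.

\smallskip
\noindent{\sc Claim.} Let $uv$ be an edge and $c,d\in D$, where $c=d$ if both
$u,v\in W$. Then $R_{uv}\cap(X^c_u\tm X^d_v)$ is subdirect in $X^c_u\tm X^d_v$.

\smallskip
By symmetry it is enough to check that $X^d_v\sse X^c_u+R_{uv}$. If $u\notin W$,
the right side is $A_v$. If $u\in W$, it is $X^c_v$ by
Lemma~\ref{lem:propagation}(2), and $X^c_v=X^d_v$ because $c=d$ or $v\notin W$.
This proves the Claim. The case $c=d=o$ shows that $\cN'$ is a network.

\smallskip
Let $p=v_0\dots v_m$ be a closed walk, $C=A'_{v_0}$, and
$\theta=\theta_p\cap(C\tm C)$, where $\theta_p$ is computed in $\cN$. Let $R'_p$
be the relation of $p$ in $\cN'$. We show that some power of $R'_p$ equals
$\theta$. This suffices: a set $X\sse C$ with $X+R'_p=X$ is then a union of
$\theta$-blocks, and elements connected over the nodes of $p$ in $\cN'$ are also
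so connected in $\cN$. Repeating $p$ several times, we may assume that
$R_p=\theta_p$. In particular, $\theta$ is a congruence of $\zC=\zA'_{v_0}$.

A \emph{labelling} is a sequence $w=(w_0,\dots,w_m)$ of elements of $D$ such that
$w_0=w_m=o$, and $w_{i-1}=w_i$ whenever $v_{i-1},v_i\in W$. Let
$$
Q_w=\{(a_0,a_m)\mid a_0\dots a_m\text{ is a lift of $p$ with }
a_i\in X^{w_i}_{v_i}\text{ for all }i\}.
$$
Each $Q_w$ is a subuniverse contained in $\theta$, and by the Claim it is
subdirect in $C\tm C$. The constant labelling gives $R'_p$. By
Theorem~\ref{the:power}, it remains to check that the $Q_w$ form a cover of
$\theta$ in which $R'_p$ is attracting.

\smallskip
\emph{The union is $\theta$.} As $R_p=\theta_p$, a pair from $\theta$ is the pair
of ends of a lift $a_0\dots a_m$ with $a_0,a_m\in C$. Consider a maximal interval
of positions $i$ with $v_i\in W$. By Lemma~\ref{lem:propagation}(2), applied in
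both directions, if $a_i\in X^d_{v_i}$ holds for one $i$ in the interval, then it
holds for all of them. Give the whole interval such a label $d$, taking $d=o$ if
the interval contains $0$ or $m$. Give the label $o$ to all positions with
$v_i\notin W$. For the resulting labelling $w$ we have $(a_0,a_m)\in Q_w$.

\smallskip
\emph{Condition {\rm(C)}.} For an $n$-ary term $s$ choose a map
$\sigma:D^n\to D$ with
$$
s(X^{d_1},\dots,X^{d_n})\sse X^{\sigma(d_1,\dots,d_n)}.
$$
Since $X^o$ is a subuniverse, we can take $\sigma(o,\dots,o)=o$. Applying
$\sigma$ position by position to labellings $w^1,\dots,w^n$ then gives a
labelling $w$. Applying $s$ to lifts, and using
Lemma~\ref{lem:propagation}(3), we get $s(Q_{w^1},\dots,Q_{w^n})\sse Q_w$.

\smallskip
\emph{Condition {\rm(A)}.} Let $t(x_1,\dots,x_n)$ witness that $X^o$ is
attracting, and let $i\in[n]$. There are maps $\tau_1,\dots,\tau_n:D\to D$ such
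that $\tau_i$ is the identity and
$$
t(X^{\tau_1(c)},\dots,X^{\tau_n(c)})\sse X^o\qquad\text{for all }c\in D.
$$
Again we can take $\tau_j(o)=o$ for all $j$. For any labelling $w$, applying
$\tau_j$ position by position gives a labelling $w^j$, and $w^i=w$. By
Lemma~\ref{lem:propagation}(3), $t(Q_{w^1},\dots,Q_{w^n})\sse R'_p$, as required.
\end{proof}

\end{document}
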